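# Hopf data beyond the strong case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bespalov and Drabant proved that a Hopf datum satisfying eight additional "strong" identities defines a cross product bialgebra. We show that four consequences of those identities suffice, each with two inputs and two outputs. After a correction of the product and coproduct formulas, three suffice. With only two, and no restriction on the cocycles, we give a necessary and sufficient criterion. These results hold in every braided monoidal category, and two counterexamples show that neither group of remaining hypotheses can be omitted. We also answer the question, left open by Bespalov–Drabant and Bulacu–Caenepeel–Torrecillas, whether every cocycle-free Hopf datum defines a bialgebra. The answer is no in general, and yes for finite-dimensional data with antipodes.

## 1. Introduction

Let $A$ be an augmented algebra and $C$ a coaugmented coalgebra in a braided monoidal category. A *cross product bialgebra* is a bialgebra structure on $H=A\otimes C$ whose product is a crossed product in the sense of Brzeziński [Br] and whose coproduct has the dual form [BD2, Def. 3.1]. We always take it to be normalized.

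Restricting and projecting to the factors gives the product of $A$, the coproduct $\Delta_C(c)=c_1\otimes c_2$, and eight more morphisms:

$$c\cdot d\in C,\qquad c\triangleright a\in A,\qquad c\triangleleft a\in C,\qquad \sigma(c,d)\in A,$$
$$\Delta_A(a)=a_1\otimes a_2,\qquad \rho(c)=\rho^1(c)\otimes\rho^2(c)\quad\text{in }A\otimes A,$$
$$\nu_l(a)=a_{\langle-1\rangle}\otimes a_{\langle0\rangle},\qquad \nu_r(c)=c_{\langle0\rangle}\otimes c_{\langle1\rangle}\quad\text{in }C\otimes A .$$

A *Hopf datum* is such a family satisfying a list of identities, recalled in §2. The problem is to decide when it defines a bialgebra.

### Previous results

* With both cocycles $\sigma,\rho$ present, the most general result I know is the main theorem of Bespalov and Drabant [BD2, Thm. 4.4]. It says that *strong* Hopf data correspond bijectively to strong cross product bialgebras. "Strong" means eight further identities, with up to seven inputs and outputs in total. The authors suggest looking for weaker hypotheses.
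* Schauenburg [S] and Ardizzoni, Menini and Ştefan [AMS] treat weak projections, where, up to symmetry, $\nu_l$ and $\rho$ are trivial.
* In the *cocycle-free* case, where $\sigma$ and $\rho$ are trivial, a Hopf datum makes $H$ an algebra and a coalgebra [BD1, Prop. 2.6]. It makes $H$ a bialgebra if it is "recursive", for example if one of its actions or coactions is trivial [BD1].
* Bulacu, Caenepeel and Torrecillas obtained a necessary and sufficient criterion in the cocycle-free case by adding a further identity [BCT, Thm. 5.4]. They state that they do not know whether the original list is sufficient. The added identity is still assumed in Li's recent work, also in the presence of antipodes [L, §2].

### New results

Consider the conditions

$$a_{\langle-1\rangle}\triangleleft b\otimes a_{\langle0\rangle}=\nu_l(a)\,\varepsilon(b),\tag{S1}$$
$$a_{\langle-1\rangle}\otimes c\triangleleft a_{\langle0\rangle}=1\otimes c\triangleleft a,\tag{S2}$$
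$$\sigma(a_{\langle-1\rangle},d)\otimes a_{\langle0\rangle}=1\otimes a\,\varepsilon(d),\tag{S3}$$
$$\rho^1(d)\otimes c\triangleleft\rho^2(d)=1\otimes c\,\varepsilon(d).\tag{S4}$$

Conditions (S1) and (S2) are the first two of the eight identities in [BD2, Def. 4.3]. Condition (S3) follows from the third by applying a counit, and (S4) follows from the fourth by inserting a unit. We do not use the last four.

A *frame* is a product and a coproduct on $H$ of cross product form, not assumed associative, coassociative or compatible. It is *local* if the three bialgebra axioms hold whenever every input is restricted to $A$ or $C$ and every output is projected to $A$ or $C$. A normalized family of morphisms as above is a *datum*. It defines a *standard frame*, by the formulas of [BD2], and a *corrected frame*, by (2.6) below. Write $p=\mathrm{id}\otimes\varepsilon:H\to A$ and $q=\varepsilon\otimes\mathrm{id}:H\to C$.

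**Theorem A.** *The following hold in every braided monoidal category.*

1. *The standard frame of a Hopf datum satisfying (S1)–(S4) is a bialgebra. This gives a bijection between such Hopf data and cross product bialgebras satisfying (S1)–(S4).*
2. *Suppose a datum satisfies only (S1) and (S2). Its corrected frame is a bialgebra if and only if it is local and*
$$(p\otimes\mathrm{id})\Delta(cd)=(p\otimes\mathrm{id})\big(\Delta(c)\Delta(d)\big)\qquad(c,d\in C).\tag{X}$$
*Every cross product bialgebra satisfying (S1) and (S2) arises in this way from a unique datum.*
3. *In part 2, (X) follows from locality if at least one of (S3), (S4) holds.*

Part 1 applies to strictly more data than [BD2, Thm. 4.4]; see §4.3.

**Theorem B.**

1. *Over every field there is a cocycle-free Hopf datum with $\dim A=6$ and $\dim C=2$ for which $H$ is not a bialgebra. Its frame is local and satisfies (S3), (S4) and (X).*
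2. *Over every field of characteristic 2 there is a local frame of dimension 64 that satisfies (S1) and (S2) and is not a bialgebra.*

Thus the pair (S1), (S2) cannot be omitted from Theorem A, and neither can (X). Part 1 also answers the question in [BCT] negatively. With antipodes the answer changes.

**Theorem C.** *Let $H$ be the algebra and coalgebra defined by a cocycle-free Hopf datum over a field. If $\mathrm{id}_H$ is invertible in both convolution algebras $\mathrm{Hom}(H,H)$ and $\mathrm{Hom}(H^{\rm cop},H)$, then $H$ is a Hopf algebra. If $\dim H<\infty$, invertibility in the first suffices. In particular, a finite-dimensional cocycle-free Hopf datum with $\mathrm{id}_A$ and $\mathrm{id}_C$ convolution invertible defines a Hopf algebra.*

## 2. Frames and data

### Conventions

We take the category to be strict and regard $A$ and $C$ as retracts of $H$. The letters $a,b$ have type $A$, the letters $c,d,e$ have type $C$, and $x,y,z$ have type $H$.

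In §§2–3 these letters are placeholders for the inputs of a morphism, ordered as they occur in products. A Sweedler expression is read as follows: apply the indicated co-operations to the inputs, move the resulting legs to their places by the positive permutation braid, and apply the indicated operations. For example, $x_{(1)}y_{(1)}\otimes x_{(2)}y_{(2)}$ is $\Delta(x)\Delta(y)$ in the braided tensor product.

Arrange the legs in an array, with a row for each input and a column for each output. By naturality of the braiding, an identity may be substituted in a block of consecutive rows and columns. Our calculations use only such substitutions, so they hold in every braided category.

*Rotation* is the $\pi$-symmetry of [BD2]: reverse all arrows and the order of all tensor products. It exchanges $A$ with $C$, products with coproducts, (S1) with (S2), and (S3) with (S4).

### Frames

Consider a product and a coproduct $\Delta(x)=x_{(1)}\otimes x_{(2)}$ on $H$, with unit $1\otimes1$ and counit $\varepsilon\otimes\varepsilon$. Assume that the counit is multiplicative and that $\Delta(1)=1\otimes1$. Name the remaining axioms

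$$\mathsf{As}:\ (xy)z=x(yz),\qquad \mathsf{Co}:\ (\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta,\qquad \mathsf{Bi}:\ \Delta(xy)=\Delta(x)\Delta(y).$$

Their *components* carry indices from $\{A,C,H\}$. Lower indices restrict the inputs. Upper indices project the outputs by $p$, $q$ or $\mathrm{id}$. Thus (X) is $\mathsf{Bi}^{AH}_{CC}$. Rotation exchanges $\mathsf{As}$ with $\mathsf{Co}$ and upper with lower indices, reverses both words, and exchanges $A$ with $C$.

Put
$$c\triangleleft x=q(cx),\qquad \kappa(x)=x_{[0]}\otimes x_{[1]}=(\mathrm{id}\otimes q)\Delta(x).$$

We call $H$ a **frame** if
$$a(b\otimes c)=ab\otimes c,\qquad (ax)y=a(xy),\qquad (xa)c=x(ac),\tag{2.1}$$
and the rotated conditions $\kappa=\mathrm{id}_A\otimes\Delta_C$, $\mathsf{Co}^{HHC}_H$ and $\mathsf{Co}^{ACH}_H$ hold. A frame is **local** if all components with no index $H$ hold.

In every frame,
$$p(ax)=ap(x),\qquad q(ax)=\varepsilon(a)q(x),\qquad q(xy)=q(x)\triangleleft y,\qquad \Delta(a)\in H\otimes A,$$
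and
$$\Delta(x)=(\mathrm{id}\otimes p)\Delta(x_{[0]})\otimes x_{[1]}=p(x_{(1)})\otimes(q\otimes\mathrm{id})\Delta(x_{(2)}).\tag{2.2}$$

Since $(ac)(bd)=a((cb)d)$, a frame is determined by the four morphisms
$$\varphi(c,a)=ca,\qquad \hat\sigma(c,d)=cd,\qquad \psi=(q\otimes p)\Delta,\qquad \hat\rho=(p\otimes p)\Delta .$$
The resulting formulas are those of [BD2, §2]. Conversely, four morphisms with the evident unit and counit normalizations define a frame by those formulas. Cross product bialgebras are therefore exactly the frames that are bialgebras.

Writing $\varphi(c,b)=\varphi^A\otimes\varphi^C$, we have in every frame
$$\begin{aligned}
p(c(bd))&=\varphi^A\sigma(\varphi^C,d),& c\triangleleft bd&=(c\triangleleft b)\cdot d,\\
\Delta(d)&=\rho^1(d_1)\otimes\psi(\rho^2(d_1)\otimes d_2)\otimes d_3,\quad& \Delta(a)&=a_1a_{2\langle-1\rangle}\otimes a_{2\langle0\rangle}.
\end{aligned}\tag{2.3}$$
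Hence (S1) and (S2) give, respectively,
$$q(a_{(1)}y)\otimes a_{(2)}=q(a_{(1)}q(y))\otimes a_{(2)},\tag{S1$'$}$$
$$a_{(1)}\otimes c\triangleleft a_{(2)}=a_1\otimes c\triangleleft a_2.\tag{S2$'$}$$

The component $\mathsf{Bi}^{HC}_{HH}$ reads $\kappa(xy)=x_{[0]}y_{(1)}\otimes x_{[1]}\triangleleft y_{(2)}$. Both sides are left $A$-linear in $x$, as are both sides of $\mathsf{As}$. This gives the following rule.

**(L)** *In a component of $\mathsf{As}$, or a component of $\mathsf{Bi}$ whose last upper index is $C$, it suffices to take the first input in $C$. Moreover, $\mathsf{Bi}^{HC}_{AH}$ always holds.*

### Data

A **datum** consists of $A$, $C$ and eight morphisms as in §1, normalized as follows.

* The product of $C$ is unital and preserves $\varepsilon$, and $\Delta_A$ satisfies the rotated conditions.
* Each of the other six morphisms agrees with the trivial one when a unit is inserted in any input or a counit is applied to any output.

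The trivial morphisms are $c\triangleright a=\varepsilon(c)a$, $c\triangleleft a=c\,\varepsilon(a)$, $\sigma(c,d)=\varepsilon(c)\varepsilon(d)1$, and their rotations.

Given a datum, put
$$\varphi(c,a)=c_1\triangleright a_1\otimes c_2\triangleleft a_2,\qquad \psi(a\otimes c)=a_{\langle-1\rangle}\cdot c_{\langle0\rangle}\otimes a_{\langle0\rangle}c_{\langle1\rangle}.\tag{2.4}$$
The **standard frame** and the **corrected frame** are defined by (2.4) together with, respectively,
$$\hat\sigma(c,d)=\sigma(c_1,q(d_{(1)}))\otimes c_2\triangleleft d_{(2)},\tag{2.5}$$
$$\hat\sigma(c,d)=p(c_1d_{(1)})\otimes c_2\triangleleft d_{(2)}.\tag{2.6}$$
In each case $\hat\rho$ is given by the rotated formula. These definitions are not circular, because the right-hand sides are computed from the datum by (2.3) and (2.4). The normalizations show that both are frames, and that restriction and projection recover the datum.

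In this notation, [BD2, Def. 4.1] says that a datum is a **Hopf datum** if its standard frame satisfies the following.

* **(H1)** $\mathsf{As}^Y_{CAA}$, $\mathsf{As}^Y_{CCA}$, $\mathsf{As}^Y_{CCC}$ for $Y=A,C$, and their rotations. These are the module, weak associativity, module-algebra and cocycle conditions, and their rotations.
* **(H2)** $\mathsf{Bi}^{AA}_{CA}$ and $\mathsf{Bi}^{CC}_{CA}$ (module-coalgebra); $\mathsf{Bi}^{CA}_{AA}$ and $\mathsf{Bi}^{CA}_{CC}$ (comodule-algebra); $\mathsf{Bi}^{CA}_{CA}$ (module-comodule); $\mathsf{Bi}^{AA}_{CC}$ (cycle-cocycle).
* **(H3)** $\Delta_C(c\cdot d)=c_1\triangleleft q(d_{(1)})\otimes c_2\triangleleft d_{(2)}$ and its rotation (algebra-coalgebra).

For trivial $\sigma$ and $\rho$ this is the notion of [BD1, Def. 2.5].

**Lemma 1.** *Suppose a frame satisfies (2.4) and $\mathsf{As}^C_{CAA}$. If $\rho$ is trivial, or if (S2) and (S4) hold, then*
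$$d_{(1)}\otimes c\triangleleft d_{(2)}=q(d_{(1)})\otimes c\triangleleft d_{(2)}.\tag{2.7}$$

*Proof.* With $\rho^i=\rho^i(d_1)$, the left side is
$$\rho^1\otimes\rho^2_{\langle-1\rangle}\cdot d_{2\langle0\rangle}\otimes\big((c\triangleleft\rho^2_{\langle0\rangle})\triangleleft d_{2\langle1\rangle}\big)\cdot d_3 .$$
Either hypothesis reduces this to $1\otimes d_{1\langle0\rangle}\otimes(c\triangleleft d_{1\langle1\rangle})\cdot d_2$, which is the right side. ∎

**Lemma 2.**

(a) *A local frame that satisfies (S1) and (S2), or is cocycle-free, is the corrected frame of its datum.*

(b) *A datum that satisfies (S1)–(S4), or is cocycle-free, is a Hopf datum if and only if its corrected frame is local. In that case its two frames coincide.*

*Proof.* (a) The component $\mathsf{Bi}^{AC}_{CA}$ reads $ca=p(c_1a_{(1)})\otimes c_2\triangleleft a_{(2)}$. If (S2′) holds, this is the first formula of (2.4). The same is true if $\sigma$ is trivial, since then $p(cx)=c\triangleright p(x)$. The component $\mathsf{Bi}^{AC}_{CC}$ is (2.6). Now rotate.

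(b) On either side of the equivalence, $\mathsf{As}^C_{CAA}$ and its rotation hold. By Lemma 1 and its rotation, the two frames coincide, and (H3) becomes $\mathsf{Bi}^{CC}_{CC}$ and $\mathsf{Bi}^{AA}_{AA}$.

It remains to see that the components not listed in (H1)–(H3) are automatic. The components $\mathsf{Bi}^{AC}_{CA}$, $\mathsf{Bi}^{AC}_{CC}$ and their rotations hold by the computation in (a). The remaining four components of $\mathsf{Bi}$ follow from $\mathsf{Bi}^{HC}_{AH}$. The remaining components of $\mathsf{As}$ and $\mathsf{Co}$ follow from (2.1) and its rotation. ∎

## 3. Proof of Theorem A

Every cross product bialgebra is local and satisfies (X). By Lemma 2, all of Theorem A therefore follows from the next proposition.

**Proposition 3.** *A local frame satisfying (S1), (S2) and at least one of (X), (S3), (S4) is a bialgebra.*

*Proof.* Steps 1–7 use only locality, (S1) and (S2). These hypotheses are invariant under rotation, so each conclusion in those steps may be rotated.

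**Step 1: $\mathsf{As}^C_{HHH}$ and $\mathsf{Co}^{HHH}_A$.**

By (2.1), $c\triangleleft ad=(c\triangleleft a)\triangleleft d$. With $\mathsf{As}^C_{CAA}$ this gives $c\triangleleft ay=(c\triangleleft a)\triangleleft y$. Since $(ad)y=a(dy)$, the components $\mathsf{As}^C_{CCA}$ and $\mathsf{As}^C_{CCC}$ now give
$$c\triangleleft xy=(c\triangleleft x)\triangleleft y$$
for $y$ in $A$ or in $C$. For $y=be$, use $x(be)=(xb)e$. Then apply (L) and rotate.

From now on we omit brackets in products under $q$ or after $\triangleleft$. We also write $a_{(1)}\otimes a_{(2)}\otimes a_{(3)}$ without ambiguity.

**Step 2: $\mathsf{Bi}^{HC}_{HA}$ and $\mathsf{Bi}^{CH}_{AH}$.**

Apply $\mathrm{id}\otimes\Delta_C$ to $\mathsf{Bi}^{AC}_{CA}$. Using $\mathsf{Bi}^{CC}_{CA}$, then (S2′), then $\mathsf{Bi}^{AC}_{CA}$ again, we get
$$\begin{aligned}\kappa(ca)&=p(c_1a_{(1)})\otimes c_2\triangleleft a_{(2)}\otimes c_3\triangleleft a_{(3)}\\
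&=p(c_1a_{1(1)})\otimes c_2\triangleleft a_{1(2)}\otimes c_3\triangleleft a_2\\
&=c_1a_1\otimes c_2\triangleleft a_2.\end{aligned}$$
By (L),
$$\kappa(xa)=x_{[0]}a_1\otimes x_{[1]}\triangleleft a_2.\tag{3.1}$$
In view of (S2′) this is $\mathsf{Bi}^{HC}_{HA}$. Its rotation is $\mathsf{Bi}^{CH}_{AH}$.

**Step 3: $\mathsf{As}^H_{HAH}$ and $\mathsf{Co}^{HCH}_H$.**

By $\mathsf{Bi}^{AA}_{AA}$ and two applications of (S2′),
$$(ab)_1\otimes c\triangleleft(ab)_2=a_1b_1\otimes c\triangleleft a_2b_2.$$
Since $(p\otimes\mathrm{id})\kappa=\mathrm{id}$, equation (3.1) gives
$$(ca)b=p((c_1a_1)b_1)\otimes c_2\triangleleft a_2b_2,\qquad c(ab)=p(c_1(a_1b_1))\otimes c_2\triangleleft a_2b_2 .$$
These agree by $\mathsf{As}^A_{CAA}$. By (L) and (2.1),
$$(xa)(bd)=((xa)b)d=(x(ab))d=x(a(bd)).$$
This is $\mathsf{As}^H_{HAH}$.

We record two reductions.

**(R1)** Associativity for $(x,ad,z)$ is the same equation as associativity for $(xa,d,z)$. With (L), $\mathsf{As}^Y_{CCX}$ therefore implies $\mathsf{As}^Y_{HHX}$. In particular, $\mathsf{As}^A_{HHA}$ and $\mathsf{As}^A_{HHC}$ hold.

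**(R2)** If $(xy)b=x(yb)$, then by (2.1) associativity for $(x,y,be)$ is the same equation as associativity for $(x,yb,e)$.

**Step 4: $\mathsf{Bi}^{AC}_{HH}$, $\mathsf{Bi}^{HH}_{AC}$ and $\mathsf{Bi}^{CC}_{HH}$.**

Rule (L) gives $\mathsf{Bi}^{AC}_{HC}$, and rotation gives $\mathsf{Bi}^{AH}_{AC}$. Insert the latter and $\mathsf{Bi}^{CH}_{AH}$ in the second formula of (2.2):
$$\Delta(ad)=p(a_{(1)}d_{(1)})\otimes q(a_{(2)}d_{(2)(1)})\otimes a_{(3)}d_{(2)(2)}.$$
Let the last leg act on $c$. By (S2′), the legs of $a$ become $a_{1(1)}$, $a_{1(2)}$, $a_2$. The middle one has type $A$, so under $q$ it contributes only its counit. Applying (2.2) to $d$, we obtain
$$(ad)_{(1)}\otimes c\triangleleft(ad)_{(2)}=a_1d_{(1)}\otimes c\triangleleft a_2d_{(2)}.\tag{3.2}$$
Now $\mathsf{Bi}^{AC}_{HC}$, (3.1), Step 3 and (3.2) give
$$c(ad)=(ca)d=p((c_1a_1)d_{(1)})\otimes c_2\triangleleft a_2d_{(2)}=p(c_1(ad)_{(1)})\otimes c_2\triangleleft(ad)_{(2)}.$$
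By (L), $\mathsf{Bi}^{AC}_{HH}$ holds:
$$xy=p(x_{(1)}y_{(1)})\otimes q(x_{(2)}y_{(2)}).\tag{3.3}$$
Its rotation is $\Delta(ad)=\Delta(a)\Delta(d)$. By $\mathsf{Bi}^{CC}_{CC}$ and $\mathsf{Bi}^{CC}_{CA}$,
$$\Delta_C(c\triangleleft ad)=c_1\triangleleft a_{(1)}d_{(1)}\otimes c_2\triangleleft a_{(2)}d_{(2)}.$$
Together with (L), these two identities give $\mathsf{Bi}^{CC}_{HH}$.

**Step 5: $\mathsf{Bi}^{HH}_{CA}$ and $\mathsf{Bi}^{CA}_{HH}$.**

Let $F(x,y)$ denote either $\Delta(xy)$ or $\Delta(x)\Delta(y)$. For $y$ of type $A$, both choices satisfy
$$F(x,y)=(\mathrm{id}\otimes p)F(x_{[0]},y_{(1)})\otimes x_{[1]}\triangleleft y_{(2)}.\tag{3.4}$$
For the first choice, use (2.2) and Step 2. For the second, expand $x_{(2)}y_{(2)}$ by (3.3), and use $\mathsf{Co}^{HHC}_H$ and $\mathsf{Co}^{HHH}_A$.

By (S2′), we may take $y_{(1)}$ to have type $A$ in (3.4). Hence, for $X=C$ or $H$ and any $Y$,
$$\mathsf{Bi}^{YA}_{XA}\ \Longrightarrow\ \mathsf{Bi}^{YH}_{XA}.$$
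Locality now gives $\mathsf{Bi}^{AH}_{CA}$ and $\mathsf{Bi}^{CH}_{CA}$. The latter rotates to $\mathsf{Bi}^{CA}_{HA}$, which in turn gives $\mathsf{Bi}^{CH}_{HA}$. So (2.2) yields
$$\Delta(ca)=p(c_{(1)}a_{(1)})\otimes q(c_{(2)(1)})\triangleleft a_{(2)}\otimes c_{(2)(2)}a_{(3)}.$$
Reassociate the legs of $c$ by $\mathsf{Co}^{HCH}_H$. By (3.3), the result is $\Delta(c)\Delta(a)$. Rotation gives $\mathsf{Bi}^{CA}_{HH}$.

**Step 6: $\mathsf{Bi}^{HC}_{HH}$ and $\mathsf{Bi}^{HH}_{AH}$.**

We use the "relativization" device of [BD2]. The letter $v$ stands for $a_{(1)}$, with a suppressed factor $\otimes\,a_{(2)}$ at the far right. By $\mathsf{Co}^{HHH}_A$, an identity proved for $v$ also applies to each leg $v_{(i)}$.

Equations (3.3) and (S1′) give
$$vy=p(v_{(1)}y_{[0]})\otimes q(v_{(2)}y_{[1]}).\tag{3.5}$$
Apply $\mathrm{id}\otimes\Delta_C$, and use $\mathsf{Bi}^{CC}_{HH}$, (S1′) and (3.5):
$$\kappa(vy)=p(v_{(1)}y_{[0]})\otimes q(v_{(2)}y_{[1]1})\otimes q(v_{(3)}y_{[1]2})=v_{(1)}y_{[0]}\otimes q(v_{(2)}y_{[1]}).$$
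With (3.1), (3.5) and (S1′), this gives
$$\begin{aligned}(vy)b&=p((v_{(1)}y_{[0]})b_1)\otimes q(v_{(2)}y_{[1]}b_2),\\ v(yb)&=p(v_{(1)}(y_{[0]}b_1))\otimes q(v_{(2)}y_{[1]}b_2).\end{aligned}$$
These agree by $\mathsf{As}^A_{HHA}$. By (R2) and $\mathsf{As}^A_{HHC}$, it follows that $p((vy)z)=p(v(yz))$. The rotation of this identity is
$$d_{(1)(1)}\otimes d_{(1)(2)}\otimes c\triangleleft d_{(2)}=d_{(1)}\otimes d_{(2)(1)}\otimes c\triangleleft d_{(2)(2)}.$$
Combining it with (3.3) and $\mathsf{Bi}^{CC}_{HH}$, we get
$$\kappa(cd)=p(c_1d_{(1)})\otimes c_2\triangleleft d_{(2)(1)}\otimes c_3\triangleleft d_{(2)(2)}=c_1d_{(1)}\otimes c_2\triangleleft d_{(2)}.$$
By (L) and (3.1),
$$\kappa(x(ad))=\kappa((xa)d)=(x_{[0]}a_1)d_{(1)}\otimes x_{[1]}\triangleleft a_2d_{(2)}.$$
By Step 3 and (3.2), this is $\mathsf{Bi}^{HC}_{HH}$. Its rotation is $\mathsf{Bi}^{HH}_{AH}$.

**Step 7: $\mathsf{As}^H_{HHA}$, $\mathsf{As}^A_{HHH}$, $\mathsf{Co}^{HHH}_C$ and $\mathsf{Bi}^{CH}_{HH}$.**

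By (3.3) and Step 6,
$$\begin{aligned}(xy)z&=p((x_{[0]}y_{(1)})z_{(1)})\otimes x_{[1]}\triangleleft y_{(2)}z_{(2)},\\ x(yz)&=p(x_{[0]}(yz)_{(1)})\otimes x_{[1]}\triangleleft(yz)_{(2)}.\end{aligned}\tag{3.6}$$
For $y=d$ and $z=a$, these agree by Step 5, (S2′) and $\mathsf{As}^A_{HHA}$. Now (R1) gives $\mathsf{As}^H_{HHA}$, (R2) gives $\mathsf{As}^A_{HHH}$, and rotation gives $\mathsf{Co}^{HHH}_C$.

Next, (3.5), Step 6 and (S1′) give
$$v(yz)=p(v_{(1)}(y_{(1)}z_{(1)}))\otimes q(v_{(2)}y_{(2)}z_{(2)}).$$
This equals $(vy)z$ by (3.6) and $\mathsf{As}^A_{HHH}$. Using (2.1) in the second tensor factor, we see that any triple product in $H\otimes H$ with first factor $\Delta(a)$ is associative. With $\mathsf{Bi}^{HH}_{AH}$, both choices of $F$ therefore satisfy
$$F(ax,y)=\Delta(a)F(x,y).\tag{3.7}$$
The rotation of (3.7) is
$$(\mathrm{id}\otimes\kappa)F(x,y)=F(x_{[0]},y_{(1)})\otimes x_{[1]}\triangleleft y_{(2)}.$$
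So (3.4) holds for all $x,y$. Hence $\mathsf{Bi}^{CA}_{HH}$ implies $\mathsf{Bi}^{CH}_{HH}$.

**Step 8: conclusion.**

Assume (X). By (2.2), (X), $\mathsf{Bi}^{CH}_{HH}$, $\mathsf{Co}^{HHH}_C$ and (3.3),
$$\Delta(cd)=p(c_{(1)}d_{(1)})\otimes q(c_{(2)}d_{(2)})\otimes c_{(3)}d_{(3)}=\Delta(c)\Delta(d).$$
Then (3.6) and $\mathsf{As}^A_{HHH}$ give $\mathsf{As}^H_{CCC}$. By (R1) and (R2), $H$ is associative.

By (3.7), the components $\mathsf{Bi}^{HH}_{CA}$ and $\mathsf{Bi}^{HH}_{CC}$ extend to an arbitrary first input. Hence
$$\Delta(xad)=\Delta(x)\Delta(a)\Delta(d)=\Delta(x)\Delta(ad),$$
so $\Delta$ is multiplicative. The two sides of $\mathsf{Co}$ are now algebra morphisms that agree on $A$ and on $C$, so they agree. Thus $H$ is a bialgebra.

Assume instead (S4). By Lemmas 1 and 2(a), identity (2.7) holds. So in (3.4) with $x=c$ and $y=d$, both arguments of $F$ on the right may be taken to have type $C$. Therefore $\mathsf{Bi}^{AA}_{CC}$ implies (X).

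If (S3) holds, apply the case of (S4) to the rotated frame. ∎

## 4. Examples and proof of Theorem B

From now on we work over a field $k$ and put
$$D(x,y)=\Delta(xy)-\Delta(x)\Delta(y).$$

### 4.1. A cocycle-free Hopf datum that does not define a bialgebra

**The algebra.** Let $A$ have basis $1,e,u,w,n,f$. The nonzero products of basis elements other than $1$ are
$$e^2=e,\qquad u^2=uw=wu=w^2=w,\qquad un=wn=uf=wf=n.$$
Put $J=\langle u,w,n,f\rangle$. It is the square-zero extension of $uk[u]/(u^3-u^2)$ by the left module $\langle n,f\rangle$, with zero right action. The algebra $A$ is the unitization of $ke\times J$, so it is associative. Set $\varepsilon(e)=1$ and $\varepsilon(J)=0$.

Let $C=\langle1,t\rangle$, with $t^2=t$ and $\Delta_C(t)=t\otimes t$. On $H=A\oplus At$ impose
$$te=e,\qquad tu=tw=et-e,\qquad tn=0,\qquad tf=f.$$
By the usual criterion for twisted tensor products [BD2, Prop. 2.2], associativity amounts to
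$$t(ta)=ta,\qquad (ta)b=t(ab).$$
The first is immediate, and so is the second for $a=e,n,f$. For $a=u,w$, both sides of the second are $et-e$ when $b=u,w$, and $0$ when $b=e,n,f$. The counit respects all these relations.

Put $g=(e+u)t$. Then
$$ge=e,\qquad gu=gw=et-e,\qquad gn=0,\qquad gf=n,$$
$$gt=g,\qquad tg=eg=g^2=et,\qquad ng=fg=0 .$$

**The coproduct.** Define
$$\Delta(e)=e\otimes e,\qquad \Delta(t)=1\otimes t+(t-1)\otimes g,\qquad \Delta(a)=a\otimes e+\lambda(a)\quad(a\in J),$$
where
$$\lambda(u)=g\otimes u,\qquad\lambda(w)=et\otimes w,\qquad\lambda(n)=e\otimes n,\qquad\lambda(f)=g\otimes f-u\otimes n .$$
Extend by $\Delta(1)=1\otimes1$ and $\Delta(at)=\Delta(a)\Delta(t)$. For $a\in J$ we have $\lambda(a)((t-1)\otimes g)=0$. Therefore
$$\Delta(et)=et\otimes et,\qquad \Delta(at)=at\otimes et+\lambda(a)(1\otimes t)\quad(a\in J).$$

It follows that $1,e,et,g$ are group-like, and that $t-1,u,w,wt,n,nt$ are skew-primitive. Together with $f$ and $ft$, these elements form a basis. Both iterated coproducts of $f$ equal
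$$f\otimes e\otimes e+g\otimes f\otimes e+g\otimes g\otimes f-u\otimes n\otimes e-u\otimes e\otimes n-g\otimes u\otimes n .$$
Both iterated coproducts of $ft$ equal
$$ft\otimes et\otimes et+g\otimes ft\otimes et+g\otimes g\otimes ft-u\otimes nt\otimes et-u\otimes e\otimes nt-g\otimes u\otimes nt .$$
So $H$ is a coalgebra. The formulas also give $\kappa(a)=a\otimes1$, $\kappa(at)=at\otimes t$ and $\rho(t)=1\otimes1$. Thus $H$ is an associative, coassociative, cocycle-free frame.

**The defect.** Since $eJ=Je=0$, multiplicativity of $\Delta$ on $A$ reduces to $\lambda(a)\lambda(b)=\lambda(ab)$ for $a,b\in J$. For $a=n,f$, both sides vanish. For $a=u$,
$$\lambda(u)^2=\lambda(u)\lambda(w)=et\otimes w,\qquad\lambda(u)\lambda(n)=e\otimes n,$$
$$\lambda(u)\lambda(f)=et\otimes n-(et-e)\otimes n=e\otimes n .$$
The case $a=w=u^2$ follows. Also
$$\Delta(t)^2=1\otimes t+(t-1)\otimes(tg+gt-g^2)=\Delta(t).$$
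Hence $D$ vanishes on $A\otimes A$, $A\otimes C$ and $C\otimes C$.

It remains to compute $D(t,a)$. Clearly $D(t,e)=0$. For $a\in J$ we have $\Delta(t)\Delta(a)=ta\otimes e+\Delta(t)\lambda(a)$, and
$$\Delta(t)\lambda(u)=\Delta(t)\lambda(w)=et\otimes(et-e),$$
$$\Delta(t)\lambda(n)=0,\qquad\Delta(t)\lambda(f)=g\otimes f-ut\otimes n .$$
Therefore $D(t,u)=D(t,w)=D(t,n)=0$, while
$$D(t,f)=(ut-u)\otimes n\neq0 .$$

Both $p$ and $q$ annihilate $ut-u$. So the frame is local and satisfies (X), but it is not a bialgebra. By Lemma 2 it is the standard frame of a cocycle-free Hopf datum. Conditions (S3) and (S4) hold because $\sigma$ and $\rho$ are trivial. This proves Theorem B(1). ∎

### 4.2. Identity (X) cannot be omitted

Let $\operatorname{char}k=2$. Let $G=\mathbb F_2^3$ be the group with product
$$(i,z,l)(i',z',l')=(i+i',\,z+z'+li',\,l+l').$$
The first and third coordinates are homomorphisms $\alpha,\beta:G\to\mathbb F_2\subset k$.

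Let $H$ have basis $[g,f]$ for $g,f\in G$. In the manner of Kac's abelian extensions, define
$$[g,f][g',f']=\delta_{g,g'}\big(1+\alpha(g)\beta(f)\beta(f')\big)[g,ff'],$$
$$\Delta[g,f]=\sum_{hh'=g}[h,f]\otimes[h',f],\qquad\varepsilon[g,f]=\delta_{g,1}.$$
In either bracketing of $[g,f][g,f'][g,f'']$, the coefficient is $0$ if $\alpha(g)=1$ and at least two of $\beta(f),\beta(f'),\beta(f'')$ equal $1$. Otherwise it is $1$. So $H$ is an algebra, and it is evidently a coalgebra. The unit $\sum_g[g,1]$ is group-like and $\varepsilon$ is multiplicative. However,
$$D([g,f],[g',f'])=\delta_{g,g'}\,\beta(f)\beta(f')\sum_{hh'=g}\alpha(h)\alpha(h')\,[h,ff']\otimes[h',ff'],\tag{4.1}$$
which is not identically zero.

Let $A$ and $C$ be spanned, respectively, by
$$a_{izm}=\sum_l[(i,z,l),(m,0,0)],\qquad c_{lyj}=\sum_{i,z}[(i,z,l+iy),(zj,y,j)].$$
Then $A$ is a subalgebra and $1\in C$. The products
$$a_{izm}c_{lyj}=[(i,z,l+iy),(m+zj,y,j)]$$
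form a basis, so $H=A\otimes C$. The projections are
$$p[(i,z,l),(m,y,j)]=\delta_{l,iy}\,a_{i,z,m+zj},\qquad q[(i,z,l),(m,y,j)]=\delta_{i,0}\delta_{z,0}\,c_{lyj}.$$
It follows that $\kappa=\mathrm{id}\otimes\Delta_C$, where $\Delta_C(c_{lyj})=\sum_{l'+l''=l}c_{l'yj}\otimes c_{l''yj}$. Thus $H$ is a frame.

We have
$$\nu_l(a_{izm})=\sum_lc_{l00}\otimes a_{i,z+li,m}.$$
Condition (S1) holds because $c_{l00}\triangleleft a=\varepsilon(a)c_{l00}$. Condition (S2) holds because $a_{izm}$ acts by zero unless $i=z=0$, and $\nu_l(a_{00m})=1\otimes a_{00m}$.

By (4.1), $D$ vanishes if either input lies in $A$ or if either output is projected by $q$. For locality it remains to compute $(p\otimes p)D(c_{ly1},c_{l'y'1})$.

Only the summands with $i=0$ contribute, and only when $l=l'$. For each $z$ we then have
$$g=(0,z,l),\qquad ff'=(z,y,1)(z,y',1)=(0,Y,0),\qquad Y=y+y'+z.$$
The terms surviving $p\otimes p$ have $h=(1,z',Y)$ and $h'=(1,z'',Y)$. The equation $hh'=g$ becomes $l=0$ and $z'+z''=y+y'$. Hence
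$$(p\otimes p)D(c_{ly1},c_{l'y'1})=\delta_{l,0}\delta_{l',0}\sum_{z\in\mathbb F_2}\ \sum_{z'+z''=y+y'}a_{1z'0}\otimes a_{1z''0}=0,$$
since the inner sum does not depend on $z$. This proves Theorem B(2). ∎

### 4.3. Theorem A(1) covers data that are not strong

Let $\operatorname{char}k\ne2$. Let $H$ be the tensor product of Sweedler's Hopf algebra with the group algebra of $\langle h\rangle\cong\mathbb Z/2$. Write Sweedler's generators as $g,y$, with $g$ group-like and
$$g^2=1,\qquad y^2=0,\qquad yg=-gy,\qquad\Delta(y)=y\otimes g+1\otimes y.$$
Put $A=k\langle g,h\rangle$, $u=g(h-1)$, $z=y+u$ and $C=\langle1,z\rangle$. Then $H=A\otimes C$ and $\kappa(z)=z\otimes1+1\otimes z$. So $H$ is a cross product bialgebra.

The coaction $\nu_l$ is trivial, so (S1)–(S3) hold. We have $z\triangleleft g=-z$, $z\triangleleft h=z$ and $p(y)=-u$. Thus
$$\rho(z)=\Delta(u)-u\otimes g-1\otimes u=(gh-1)\otimes u .$$
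Since $u$ acts by zero on $C$, condition (S4) holds.

The sixth strong identity of [BD2] is $c\triangleleft\rho^1(d)\otimes\rho^2(d)=c\otimes\varepsilon(d)1$. It fails here: for $c=d=z$, the left side is $-2z\otimes u$ and the right side is $0$.

The dual $(H^*)^{\rm op,cop}=C^*\otimes A^*$ has the rotated datum. Its tensor product with $H$ gives a Hopf datum that satisfies (S1)–(S4), is not strong, and has $\nu_l$, $\triangleleft$, $\sigma$ and $\rho$ all nontrivial.

## 5. Proof of Theorem C

By [BD1, Prop. 2.6], $H$ is an algebra and a coalgebra. By Lemma 2 it is local. Since $\sigma$ and $\rho$ are trivial, $C$ is a subalgebra and
$$\Delta(C)\subset C\otimes H,\qquad p(xy)=p(xp(y)),\qquad(p\otimes\mathrm{id})\Delta(bd)=b_1\otimes b_2d .$$
In particular, $A$ is a left $H$-module via $x\triangleright b=p(xb)$. Also, $H^{\rm op,cop}$ is a local cocycle-free frame with $A$ and $C$ exchanged. We call this *mirror symmetry*.

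The displayed formulas and (2.4) give (3.3) directly. As at the end of Step 4, $\mathsf{Bi}^{CC}_{HH}$ follows. Applying $\mathrm{id}\otimes\Delta_C$ to (3.3) and using coassociativity gives $\mathsf{Bi}^{HC}_{HH}$. These deductions are valid in any braided category, so rotation and mirror symmetry yield
$$(\mathrm{id}\otimes q)D=(p\otimes\mathrm{id})D=0,\qquad D(A,H)=D(H,C)=0.\tag{5.1}$$

Associativity and coassociativity give the usual cocycle identities
$$D(xy,z)+D(x,y)\Delta(z)=D(x,yz)+\Delta(x)D(y,z),\tag{5.2}$$
$$\begin{aligned}&(\Delta\otimes\mathrm{id})D(x,y)+D(x_{(1)},y_{(1)})\otimes x_{(2)}y_{(2)}\\&\qquad=(\mathrm{id}\otimes\Delta)D(x,y)+x_{(1)}y_{(1)}\otimes D(x_{(2)},y_{(2)}).\end{aligned}\tag{5.3}$$

**Cancellation.** Let $S$ be the inverse of $\mathrm{id}$ in $\mathrm{Hom}(H,H)$. For $x=a$, equations (5.1) and (5.3) give
$$D(a_{(1)},y_{(1)})\otimes a_{(2)}y_{(2)}=0.$$
Cancelling $y_{(2)}$ with $S$ gives $D(a_{(1)},y)\otimes a_{(2)}=0$.

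Let $V$ be the span of the left legs of $\Delta(A)$. It is a subcoalgebra containing $A$. By the last identity and (5.2),
$$D(V,H)=0,\qquad D(vx,y)=\Delta(v)D(x,y)\quad(v\in V).\tag{5.4}$$
Applying $\mathrm{id}\otimes q$ to (5.2) gives $(\mathrm{id}\otimes q)(\Delta(x)D(y,z))=0$. Cancelling $x_{(1)}$ with $S$ gives
$$(\mathrm{id}\otimes q)\big((1\otimes x)D(y,z)\big)=0.\tag{5.5}$$

**Untwisting the defect.** Suppose $\bar S$ is the inverse of $\mathrm{id}$ in $\mathrm{Hom}(H^{\rm cop},H)$. Put
$$G(x,y)=(1\otimes\bar S(x_{(2)}))D(x_{(1)},y),\qquad\text{so that}\qquad D(x,y)=(1\otimes x_{(2)})G(x_{(1)},y).$$

First we show that
$$G(vx,y)=(v\otimes1)G(x,y)\qquad(v\in V).\tag{5.6}$$
Fix $y$, and let $E(v,x)$ be the difference of the two sides. By (5.4), $(1\otimes v_{(2)}x_{(2)})E(v_{(1)},x_{(1)})=0$. Cancelling $v_{(2)}$ and then $x_{(2)}$ with $\bar S$ gives $E=0$.

Next we show that $G(x,a)\in H\otimes A$. In (5.3), put $y=a$ and let the third leg act on $c$. By (5.5), the first and last terms vanish. Write $G(x_{(1)},a)=G^1\otimes G^2$. Using (5.5) once more, the remaining equation is
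$$(1\otimes x_{(2)})G(x_{(1)},a_{(1)})\otimes c\triangleleft x_{(3)}a_{(2)}=G^1\otimes x_{(2)}G^2_{(1)}\otimes c\triangleleft x_{(3)}G^2_{(2)}.$$
This equation is linear in $c\otimes x$. We may therefore cancel $x_{(3)}$ by substituting $c=q(\bar S(x_{(4)}))$, and then cancel $x_{(2)}$ with $\bar S$. The result is
$$G(x,a)\otimes1=(\mathrm{id}\otimes\kappa)G(x,a).$$
Applying $\mathrm{id}\otimes p\otimes\mathrm{id}$ shows that $G(x,a)\in H\otimes A$.

**Vanishing of the defect.** Put $\gamma(c,a)=(q\otimes\mathrm{id})G(c,a)\in C\otimes A$. The module-comodule condition $\mathsf{Bi}^{CA}_{CA}$ says
$$\big(\mathrm{id}\otimes(c_{(2)}\triangleright-)\big)\,\gamma(c_{(1)},a)=0 .$$
Since $\Delta(C)\subset C\otimes H$ and $A$ is an $H$-module, we can cancel $c_{(2)}$ with $\bar S$. Thus $\gamma=0$.

By (5.6), $(q\otimes\mathrm{id})G(bc,a)=\varepsilon(b)\gamma(c,a)=0$. Hence $(q\otimes\mathrm{id})D(H,A)=0$. Apply $p\otimes q\otimes\mathrm{id}$ to (5.3) and use (5.1):
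$$D(x,a)=p(x_{(1)}a_{(1)})\otimes(q\otimes\mathrm{id})D(x_{(2)},a_{(2)})=0 .$$
Finally, (5.1) and (5.2) give $D(x,ad)=0$. So $H$ is a bialgebra, with antipode $S$.

**The finite-dimensional case.** Assume only that $S$ exists. We construct $\bar S$.

By (5.4), the subalgebra $V'$ generated by $V$ is a bialgebra. Its identity map is invertible in $\mathrm{Hom}(V',H)$, and hence in the finite-dimensional subalgebra $\mathrm{Hom}(V',V')$. So $V'$ is a finite-dimensional Hopf algebra, and its antipode is bijective [LS]. By mirror symmetry, $C$ also lies in a finite-dimensional Hopf algebra $U\subset H$.

For $v\in V$ and $u\in U$, equation (5.4) gives
$$vu\otimes z=\big(1\otimes z\,S_U^{-1}(u_{(2)})\,S_{V'}^{-1}(v_{(2)})\big)\,\Delta(v_{(1)}u_{(1)}).$$
Since $H=VU$, the map $x\otimes z\mapsto x_{(1)}\otimes zx_{(2)}$ is surjective, hence bijective. This map represents $\mathrm{id}$ in the faithful right action
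$$(x\otimes z)\cdot f=x_{(1)}\otimes zf(x_{(2)})$$
of the finite-dimensional algebra $\mathrm{Hom}(H^{\rm cop},H)$. Therefore $\bar S$ exists.

For the last assertion of the theorem, note that $\mathrm{id}_H=p*q$. The projections are coalgebra maps and the inclusions are algebra maps. So $p$ and $q$ are convolution invertible whenever $\mathrm{id}_A$ and $\mathrm{id}_C$ are. ∎

**Scope.** Theorem B shows that (S1) and (S2) cannot both be dropped from Theorem A. I do not know whether one of them alone can be dropped, or whether Theorem C extends to nontrivial cocycles.
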